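\documentclass[envcountsect,11pt]{llncs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\GFT}{\mathrm{GFT}}
\newcommand{\FB}{\mathrm{FB}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\VCG}{\mathrm{VCG}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\Extract}{\mathrm{Extract}}
\newcommand{\Thin}{\mathrm{Thin}}
\newcommand{\M}{\mathbb{M}}
\begin{document}
\title{A Trichotomy for the Approximability of the Optimal Gain From Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A \emph{market} consists of strategic traders with private valuations and a set of trades that they can carry out. How much of the optimal \emph{gain from trade} survives the traders' incentives depends on the market. Almost all of it survives in a large double auction, a constant fraction is lost in bilateral trade, and almost all of it can be lost in a large public project. We determine which of these outcomes occurs in a general quasi-linear market. We assume that disjoint groups can trade independently and that the contribution of one trader has a public bound. Goods and valuations are otherwise arbitrary.

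For families of markets that allow private participation costs, the answer is decided by the optimal gain from trade of a \emph{random half} of the $n$ traders. The loss per trader can be made to vanish if and only if a random half always retains half of the optimum, up to $o(n)$. A constant fraction of every optimum of order $n$ can be obtained if and only if a random half always retains a constant fraction of such an optimum. Both positive results are achieved by one prior-free mechanism that is dominant strategy incentive compatible, ex-post individually rational, and strongly budget balanced. Both negative results hold even for Bayesian mechanisms that know the prior.

As applications, we obtain asymptotic efficiency for two-sided markets with arbitrary valuations on bounded bundles and $o(n)$ kinds of goods, which is the best possible range. The same holds for assignment markets with distinct objects and Lipschitz valuations, and for every market in our model with i.i.d.\ traders.
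\end{abstract}

\section{Introduction}
A \emph{market} is a group of traders together with the trades that are open to them. The smallest example is \emph{bilateral trade}, where one seller may hand an item to one buyer. Larger examples are double auctions, combinatorial exchanges, labour markets and supply chains. Each trader privately knows what the possible outcomes are worth to her, and her utility is this value minus her payment. The \emph{gain from trade} of an allocation is the total value that it adds, compared with no trade at all.

A mechanism asks for the valuations and selects an allocation and payments. We want it to obtain a high gain from trade under three requirements.
\begin{itemize}
\item Dominant strategy incentive compatibility (DSIC): whatever the others report, a trader maximises her expected utility by telling the truth.
\item Ex-post individual rationality (ex-post IR): a truthful trader never ends up worse off than by staying out.
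\item Strong budget balance (SBB): the payments always add up to zero.
\end{itemize}
A mechanism is \emph{prior-free} if it uses no distributional information about the valuations.

Myerson and Satterthwaite \cite{MS83} showed that the optimal gain from trade is out of reach in bilateral trade, even under weaker requirements. Under the three above, one is essentially confined to posting a fixed price \cite{HR87}. Colini-Baldeschi, Goldberg, de Keijzer, Leonardi and Turchetta \cite{CGKLT17} proved that the best fixed price loses a factor $\Theta(\log(1/r))$ in the worst case, where $r$ is the probability that trade is beneficial. They also proved that in a double auction with i.i.d.\ buyers and i.i.d.\ sellers, a fixed price approaches the optimum as the number of trades grows. McAfee's trade reduction mechanism \cite{McA92} reaches the same limit without a prior.

Size alone does not explain these positive results. A large collection of unrelated bilateral trades remains inefficient. In a large public project size makes matters worse, and the attainable share of the gain from trade can tend to zero \cite{MP90}. Positive results have been obtained for one kind of market at a time, usually by estimating a price for each of a few goods. This leaves a basic question: in which large markets can the optimal gain from trade be approximated, and by what mechanism?

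\subsection{Our Results}
We answer this question for markets that satisfy two assumptions. Disjoint groups of traders can trade simultaneously, and no trader adds more than a publicly known amount to the optimal gain from trade of any group. We normalise this amount to $1$. We do not assume convexity, substitutability, the existence of equilibrium prices, or even that the market is described in terms of goods.

Let $\OPT$ be the optimal gain from trade of the $n$ traders. Let $g(s)$ be its expectation when each trader is kept independently with probability $s$. Our main result (Theorem~\ref{thm:trichotomy}) concerns any family of markets in which traders may have private costs of participating. Exactly one of the following cases applies to it.
\begin{enumerate}
\item \emph{Constant returns to scale:} $g(1/2)=\OPT/2-o(n)$ on all instances. Then our mechanism obtains $\OPT-o(n)$.
\item \emph{The intermediate case:} neither of the other two conditions holds. Then every mechanism loses $\Omega(n)$ on some instances, and our mechanism obtains a constant fraction of $\OPT$ whenever $\OPT=\Omega(n)$.
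\item \emph{Critical mass:} $g(1/2)=o(n)$ on some instances with $\OPT=\Omega(n)$. Then every mechanism obtains a vanishing fraction of the optimum on some such instances.
\end{enumerate}
Double auctions, unrelated bilateral trades and public projects are examples of the three cases, in this order.

The mechanism is the same in all markets. It is prior-free, DSIC, ex-post IR and SBB. The negative statements allow much more: the mechanism may be Bayesian incentive compatible, interim individually rational, and budget balanced only in expectation. It may also know everything about the traders except one i.i.d.\ number each. So if Bayesian mechanisms tailored to the prior approach efficiency throughout a family, then our mechanism does so too.

The underlying bounds hold instance by instance. Let $\gamma=\max_s(s\,\OPT-g(s))/n$ be the distance from constant returns. Our mechanism loses $O(\sqrt\gamma+(\ln n/n)^{1/4})$ per trader (Theorem~\ref{thm:mechanism}). Once suitable participation costs are added, every Bayesian mechanism loses at least $\gamma^3/24$ per trader (Theorem~\ref{thm:lower}).

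The main difficulty is that the budget must balance on \emph{every} instance, including those with no competition, and that there may be no prices to post. Our tool is an exact identity. If the VCG mechanism is run on a random sample whose rate and entry fee are scaled by a common random factor, then its expected revenue telescopes. This yields a profit extractor that works in every market (Theorem~\ref{thm:extract}). The same identity shows that the deficit of VCG is small under constant returns, so that a rare run of the extractor pays for it.

Finally, we apply the mechanism to specific markets. Suppose there are $d$ kinds of goods, buyers and sellers have arbitrary valuations on bundles of bounded size, and $k$ traders take part in the optimal trade. Then the loss is $O(k^{3/4}(d+\ln n)^{1/4})$. Asymptotic efficiency therefore holds for $d=o(n)$, and it is impossible for $d=\Omega(n)$. We also treat assignment markets with distinct objects, and i.i.d.\ traders in any market.

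The generality has a price. The mechanism needs the public bound on contributions, and we make no claim about its running time. It is truthful in expectation over its own coin flips; a variant is truthful for all coin flips but avoids a deficit only in expectation. The exponents in our upper and lower bounds do not match, and specialised mechanisms converge faster in the markets that they cover.

\subsection{Related Literature}
Gresik and Satterthwaite \cite{GS89} showed that optimal Bayesian mechanisms approach efficiency in single-good markets. McAfee \cite{McA92} obtains a $1-1/k$ fraction of the optimum without a prior, where $k$ is the number of efficient single-unit trades. Multi-unit traders of one good are handled by Segal-Halevi, Hassidim and Aumann \cite{MUDA}, and under distributional conditions by Loertscher and Mezzetti \cite{LM21}.

The closest mechanism for several goods is MIDA \cite{MIDA}. It requires gross substitutes valuations and sellers of a single good each, and its error bound grows exponentially with the number of goods. Unlike our mechanism, it needs no public bound on values. The markup mechanism of Milgrom and Watt \cite{MW25} allows non-convex preferences, but it is only asymptotically incentive compatible.

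The link between constant returns and incentives is due to Makowski and Ostroy \cite{MO87,MO92}. They characterise \emph{exactly} efficient dominant strategy mechanisms by the condition that marginal contributions add up to the total surplus, and they study this condition in continuum economies. Exactly efficient Bayesian mechanisms are characterised in \cite{MM94}. Wooders \cite{Woo94} relates the effectiveness of small groups to constant returns in large cooperative games. Our first case can be read as an approximate counterpart of the Makowski--Ostroy principle for finite markets, with the three requirements holding exactly on all instances.

For Bayesian mechanisms in markets of any size, Deng, Mao, Sivan and Wang \cite{DMSW22} gave the first constant approximation in bilateral trade, and Liu, Qin, Ren and Wang \cite{LQRW26} showed that the best fraction is $1/2$. This fraction extends to matching markets \cite{BLWZ26} and to multi-dimensional additive markets \cite{BCWWX26}. The proof in \cite{BCWWX26} also thins the market at random, in order to bound dual solutions. These results rely on known independent priors and do not meet the three requirements above.

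Several ingredients of our mechanism are borrowed. Random halving and profit extraction come from competitive auctions \cite{GHKSW06,DGHK02}, and halving is used for the gain from trade in \cite{MUDA,MIDA}. Entry fees for VCG appear in \cite{Yoo01}, and random fees for bilateral trade in \cite{Zha21}. Paying the surplus to an excluded trader goes back to \cite{GL79}, and our rescaling of payments is similar to one in \cite{LS11}. We also use Russo's formula \cite{Rus81} and Myerson's virtual costs \cite{Mye81}.

\section{Preliminaries}
Let $N=\{1,\dots,n\}$ with $n\ge2$. For $S\subseteq N$ and $s\in[0,1]$, the random set $S(s)$ contains each member of $S$ independently with probability $s$. We write $z_+=\max\{z,0\}$.

\paragraph{Market Setting.}
Trader $i$ has a set $X_i$ of personal outcomes, which contains the null outcome $0$. An \emph{allocation} is a vector $x\in\prod_iX_i$, and $\act(x)=\{i:x_i\ne0\}$ is its set of \emph{active} traders. A \emph{market} specifies a finite set of feasible allocations, including the null allocation, and a set of possible valuations for each trader. A valuation is a function $v_i:X_i\to\mathbb R\cup\{-\infty\}$ with $v_i(0)=0$. Costs are negative values, and $-\infty$ marks an outcome that the trader cannot deliver. The market is public and the valuations are private. An \emph{instance} is a market with a valuation profile $v$. We define
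\[
\GFT(x)=\sum_iv_i(x_i),\qquad
\OPT(S)=\max\{\GFT(x): x\text{ feasible},\ \act(x)\subseteq S\},
\]
and $\OPT=\OPT(N)$. Every market is assumed to satisfy two conditions.
\begin{itemize}
\item[(A1)] If $x$ and $y$ are feasible and have disjoint active sets, then the allocation that carries out both is feasible.
\item[(A2)] For every possible profile, every $S$ and every $i$, we have $\OPT(S)-\OPT(S\setminus\{i\})\le1$.
\end{itemize}
Condition (A1) holds whenever all resources belong to the traders. A public bound $h$ in (A2) is reduced to $1$ by rescaling. By these conditions $\OPT(\cdot)$ is non-decreasing and superadditive, and $0\le\OPT(S)\le|S|$.

A mechanism maps reports to a random feasible allocation and payments. Its \emph{revenue} is the sum of the payments, and $\GFT(\M)$ denotes the expected gain from trade of $\M$ under truthful reports. Ex-post IR and SBB must hold for all reports and all coin flips. A mechanism is \emph{universally truthful} if it is DSIC for every fixing of its coin flips.

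\paragraph{Returns to Scale.}
Let $g(s)=\E[\OPT(N(s))]$. For a set $R$ of traders with $\OPT(R)=\OPT$, define
\[
\Gamma(R)=\max_{s\in[0,1]}\bigl(s\,\OPT-\E[\OPT(R(s))]\bigr),\qquad\text{and let}\quad\gamma=\Gamma(N)/n\in[0,1].
\]

\paragraph{Participation Costs.}
For $t\in\mathbb R_{\ge0}^N$, let $v-t$ be the profile in which the value of each trader $i$ for every non-null outcome is lowered by $t_i$. Its optimal gain from trade on $S$ is
\begin{equation}\label{eq:costs}
\OPT_t(S)=\max_{T\subseteq S}\Bigl(\OPT(T)-\sum_{i\in T}t_i\Bigr).
\end{equation}
Three facts follow from \eqref{eq:costs} and (A2). The profile $v-t$ again satisfies (A2). Raising $t_i$ by $\delta$ lowers $\OPT_t$ by at most $\delta$. A trader with $t_i\ge1$ may as well be absent. A market is \emph{closed} if $v-t$ is a possible profile whenever $v$ is.

\paragraph{Bayesian Setting.}
Our negative results use the following setting. The profile $v$ is public, and the true profile is $v-t$, where the $t_i$ are private and i.i.d.\ from a known distribution $D$ with finite support. Let $\FB(v,D)=\E[\OPT_t(N)]$. Let $\SB(v,D)$ be the supremum of the expected gain from trade over mechanisms that are Bayesian incentive compatible, interim individually rational, and have non-negative expected revenue. In a closed market, every DSIC, ex-post IR and SBB mechanism is of this kind.

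\smallskip
The lower bounds are proved in Appendix~\ref{apx:lower}. Other proofs that are not in the main text are in Appendix~\ref{apx:proofs}.

\section{A Profit Extractor for Arbitrary Markets}
In this section we construct two truthful mechanisms whose expected revenue can be computed exactly. The first never has negative expected revenue. The second is nearly efficient, and its expected deficit measures the returns to scale. Both are built from the VCG mechanism with an entry fee and a cap on the number of active traders. The cap serves only to make our bounds insensitive to traders who do not trade.

For $S\subseteq N$, a fee $\tau\ge0$ and a cap $K\in\{1,\dots,n\}$, let
\[
V^K_\tau(S)=\max_{T\subseteq S,\ |T|\le K}\bigl(\OPT(T)-\tau|T|\bigr).
\]
The mechanism $\VCG(S,\tau,K)$ considers the feasible $x$ with $\act(x)\subseteq S$ and $|\act(x)|\le K$. It selects one that maximises $\GFT(x)-\tau|\act(x)|$, breaking ties in a fixed order. The maximum equals $V^K_\tau(S)$. Each $i\in S$ pays
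\[
v_i(x_i)-\bigl(V^K_\tau(S)-V^K_\tau(S\setminus\{i\})\bigr).
\]

\begin{lemma}\label{lem:vcg}
The value $V_\tau^K(S)$ is non-decreasing in $S$ and $K$, and removing a trader lowers it by at most $1$. The mechanism $\VCG(S,\tau,K)$ is DSIC and ex-post IR. Its gain from trade is non-negative and its revenue is at least $-|S|$.
\end{lemma}

\begin{definition}
Let $B\subseteq N$, $\sigma\in(0,1]$ and $\epsilon\in(0,1)$.
\begin{itemize}
\item $\Extract(B,\sigma,K)$ draws $s\in[\sigma,\infty)$ with density $\sigma/s^2$. If $s\le1$ it runs $\VCG(B(s),s,K)$, and otherwise there is no trade.
\item $\Thin(B,\epsilon,K)$ draws $s\in[1-\epsilon,1]$ with density $(1-\epsilon)/(\epsilon s^2)$ and runs $\VCG(B(s),0,K)$.
\end{itemize}
We also define
\[
\pi^K_B(s)=\E[V^K_s(B(s))],\qquad
\varphi^K_B(s)=\E[V^K_0(B(s))],\qquad
\Delta^K_B(\epsilon)=(1-\epsilon)\varphi^K_B(1)-\varphi^K_B(1-\epsilon).
\]
\end{definition}

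\begin{theorem}\label{thm:extract}
On every instance the following hold.
\begin{enumerate}
\item The expected revenue of $\Extract(B,\sigma,K)$ is exactly $\pi_B^K(\sigma)\ge0$, and its expected gain from trade is at least this amount.
\item The expected revenue of $\Thin(B,\epsilon,K)$ is exactly $-\Delta_B^K(\epsilon)/\epsilon$, and its expected gain from trade is at least $\varphi_B^K(1-\epsilon)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We omit $K$. Revenue is gain from trade minus the traders' utilities. So if $\VCG(S,\tau)$ selects $x$, its revenue is
\[
V_\tau(S)+\tau|\act(x)|-\sum_{i\in S}\bigl(V_\tau(S)-V_\tau(S\setminus\{i\})\bigr).
\]
Let $F(\rho,\tau)=\E[V_\tau(B(\rho))]$, and take $S=B(\rho)$. The function $F$ is a polynomial in $\rho$. Differentiating it one trader at a time gives Russo's formula
\[
\rho\,\partial_\rho F=\E\Bigl[\sum_{i\in S}\bigl(V_\tau(S)-V_\tau(S\setminus\{i\})\bigr)\Bigr].
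\]
Each $V_\tau(S)$ is a maximum of finitely many affine functions of $\tau$. Hence $\partial_\tau F=-\E[|\act(x)|]$ for all but finitely many $\tau$. The expected revenue of $\VCG(B(\rho),\tau)$ is therefore
\[
F-\rho\,\partial_\rho F-\tau\,\partial_\tau F.
\]
Now fix $c\in\{0,1\}$ and let $f(s)=F(s,cs)$, which is continuous and piecewise polynomial. For all but finitely many $s$, the expected revenue at rate $s$ and fee $cs$ is $f(s)-sf'(s)$. Since $(f(s)/s)'=(sf'(s)-f(s))/s^2$, we have
\begin{equation}\label{eq:telescope}
\int_a^1\frac{f(s)-sf'(s)}{s^2}\,ds=\frac{f(a)}{a}-f(1).
\end{equation}

For the first claim take $c=1$ and $a=\sigma$. Then $f=\pi_B$, and $f(1)=0$ because $\OPT(T)\le|T|$. Multiplying \eqref{eq:telescope} by $\sigma$ gives the revenue. The gain from trade is at least the revenue because utilities are non-negative.

For the second claim take $c=0$ and $a=1-\epsilon$, and multiply \eqref{eq:telescope} by $(1-\epsilon)/\epsilon$. The expected gain from trade at rate $s$ is $\varphi_B(s)$, which is non-decreasing in $s$.
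\qed
\end{proof}

\section{A Prior-Free Mechanism for Arbitrary Markets}
We now combine the two mechanisms. The main theorem of this section is as follows.

\begin{theorem}\label{thm:mechanism}
There is a prior-free mechanism $\M$ that is DSIC, ex-post IR and SBB in every market, and that has the following guarantees on every instance.
\begin{enumerate}
\item For every set $R$ of $k\ge1$ traders with $\OPT(R)=\OPT$,
\begin{equation}\label{eq:main1}
\GFT(\M)\ge\OPT-9\sqrt{k\,\Gamma(R)}-100\,k^{3/4}(\ln n)^{1/4}.
\end{equation}
\item For every $\sigma\in(0,1]$,
\begin{equation}\label{eq:main2}
\GFT(\M)\ge2\,\E[V^n_\sigma(N(\sigma/2))]-100\sqrt{n\ln n}.
\end{equation}
\end{enumerate}
\end{theorem}
The mechanism does not know $R$ or $\sigma$. With $R=N$, bound \eqref{eq:main1} says that the loss per trader is at most $9\sqrt\gamma+100(\ln n/n)^{1/4}$. If $R$ is the active set of an optimal allocation, then the other traders enter the bound only through $\ln n$.

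We first describe the idea. The traders are split into two random halves. Each half runs $\Thin$ with probability $1-\epsilon$ and $\Extract$ with probability $\epsilon$. Its parameters are chosen from the reports of the \emph{other} half, in such a way that the mixture would break even there with a margin. The two halves are very likely to look alike, and then no money is lost in expectation.

A misleading split is unlikely but possible, so the budget argument needs one more step. With probability $1/n$ we run the extractor on the whole market. If any half could ever authorise a run of $\Thin$, then this step earns enough to cover all misleading splits. At the end we rescale the payments so that the budget balances for every coin flip. The details follow.

Let $Q=\{1/n,2/n,\dots,1\}$ and $\lambda_K=15\sqrt{K\ln n}$.

\begin{definition}
A \emph{plan} is a triple $(K,\epsilon,\sigma)$ with $K\in\{1,\dots,n\}$ and $\epsilon,\sigma\in Q$. To run it on $B$ means to run $\Extract(B,\sigma,K)$ with probability $\epsilon$, and $\Thin(B,\epsilon,K)$ otherwise. The plan is \emph{admissible} for $A\subseteq N$ if $\epsilon=1$ or
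\begin{equation}\label{eq:admissible}
\bigl(\Delta_A^K(\epsilon)\bigr)_++6\lambda_K\le\epsilon^2\pi_A^K(\sigma).
\end{equation}
Its \emph{score} on $A$ is $(1-\epsilon)\varphi_A^K(1-\epsilon)+\epsilon\,\pi_A^K(\sigma)-2\lambda_K$.
\end{definition}

\begin{definition}
The \emph{basic mechanism} $\M_0$ works as follows.
\begin{enumerate}
\item With probability $1/n$, draw $\sigma$ uniformly from $Q$, run $\Extract(N,\sigma,n)$, and stop.
\item Otherwise let $A=N(1/2)$ and $B=N\setminus A$. Among the plans admissible for $A$, take one with the highest score on $A$ and run it on $B$. Do the same with $A$ and $B$ exchanged.
\end{enumerate}
\end{definition}
Ties between plans are broken in a fixed order. The two allocations can be carried out together by (A1).

Call the split \emph{good} if, for all $K$ and all $s\in Q$, each of $\varphi_A^K(s)$, $\varphi_B^K(s)$, $\pi_A^K(s)$ and $\pi_B^K(s)$ is within $\lambda_K$ of its expectation over the split. These expectations are the same for $A$ and $B$.

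\begin{lemma}\label{lem:good}
The split is good with probability at least $1-16/n^3$.
\end{lemma}

\begin{lemma}\label{lem:basic}
The mechanism $\M_0$ is universally truthful and ex-post IR, and its realised gain from trade is non-negative. Its expected revenue is non-negative on every instance. Given a good split, the expected gain from trade on each half is at least the score that its plan has on the other half.
\end{lemma}
\begin{proof}
Fix all coin flips. A trader is either left out or takes part in one VCG mechanism, whose participants, fee and cap do not depend on her report. Her report can change the plan of the other half, but this does not affect her. So the first sentence follows from Lemma~\ref{lem:vcg}.

Fix a good split, and let $(K,\epsilon,\sigma)$ be the plan run on $B$. Each of the values $\varphi^K(s)$ and $\pi^K(s)$ differs by at most $2\lambda_K$ between the halves. The claim about the score thus follows from Theorem~\ref{thm:extract}. If $\epsilon=1$, the expected revenue from $B$ is non-negative. If $\epsilon<1$, then $\epsilon$ times the expected revenue from $B$ is
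\[
\epsilon^2\pi^K_B(\sigma)-(1-\epsilon)\Delta^K_B(\epsilon)
\ \ge\ \epsilon^2\pi^K_A(\sigma)-2\lambda_K-\bigl(\Delta^K_A(\epsilon)\bigr)_+-4\lambda_K\ \ge\ 0,
\]
by \eqref{eq:admissible}. The same holds for $A$.

It remains to account for the other splits. Suppose that no plan with $\epsilon<1$ is admissible for any subset of $N$. Then only the extractor is ever run, and the expected revenue is non-negative. Otherwise \eqref{eq:admissible} holds for some set $A$ and some plan, and monotonicity gives
\[
\pi_N^n(\sigma)\ge\pi_A^K(\sigma)\ge6\lambda_K\ge16.
\]
Step~1 then contributes at least $16/n^2$ to the expected revenue. The revenue is never below $-n$, so by Lemma~\ref{lem:good} the splits that are not good contribute at least $-16/n^2$.
\qed
\end{proof}

\begin{definition}
The mechanism $\M$ picks a trader $c$ uniformly at random and deletes all allocations in which $c$ is active. It runs $\M_0$ on the resulting market and obtains an allocation $x$. Let $U_i$ be the expected utility of $i$ and $G$ the expected gain from trade in this run of $\M_0$, given $c$ and computed from the reports. Each trader $i\ne c$ pays
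\[
v_i(x_i)-\frac{U_i}{G}\,\GFT(x),
\]
where $U_i/G=0$ if $G=0$. Trader $c$ receives the sum of these payments.
\end{definition}
The reduced market still has $n$ traders and satisfies (A1) and (A2). Its optimum on a set $S$ is $\OPT(S\setminus\{c\})$.

\begin{proof}[of Theorem~\ref{thm:mechanism}]
Fix $c$. By Lemma~\ref{lem:basic} we have $U_i\ge0$, $\sum_iU_i\le G$ and $\GFT(x)\ge0$. So a truthful trader $i\ne c$ has non-negative utility, and the amount received by $c$ is non-negative. For all reports, the expected payment of $i\ne c$ is the same as in $\M_0$. The report of $c$ is not used. Hence $\M$ is DSIC and ex-post IR, and it is SBB by construction.

In the rest of the proof $\varphi$, $\pi$ and $\Delta$ refer to the reduced market. Step~2 is reached with a good split except with probability $1/n+16/n^3$, and $n(1/n+16/n^3)\le5$. So by Lemma~\ref{lem:basic} the following holds for every $y\le n/2$. If on every good split each half has an admissible plan of score at least $y$, then the expected gain from trade is at least $2y-5$. By symmetry it suffices to find such a plan for $A$.

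We first prove \eqref{eq:main1}. Write $W=\OPT$, so that $W\le k$, and put
\[
\lambda=\lambda_k,\qquad\Gamma'=\Gamma(R)+1,\qquad\Lambda=\Gamma'+8\lambda.
\]
We show that the expected gain from trade is at least $W-9\sqrt{k\Lambda}$. This suffices because $\Lambda\le\Gamma(R)+122\sqrt{k\ln n}$. We may assume $W\ge8\sqrt{k\Lambda}$, since otherwise the bound is negative.

The set $A(s)$ is distributed as $N(s/2)$, and its intersection with $R$ respects the cap $k$. Deleting $c$ costs at most $1$. Also, the optima of $A$ and $B$ add up to at most $W$ and have the same expectation. On a good split we therefore have, for $s\in Q\cup\{0\}$ and $\sigma\in Q$,
\[
\varphi_A^k(s)\ge\frac{sW}2-\Gamma'-\lambda,\qquad
\varphi_A^k(1)\le\frac W2+\lambda,\qquad
\pi_A^k(\sigma)\ge\frac{\sigma W}2-\frac{\sigma^2k}2-\Gamma'-\lambda.
\]
Choose $\sigma\in Q$ within $1/n$ of $W/(2k)$. Then
\[
\pi_A^k(\sigma)\ge\frac{W^2}{8k}-\frac{k}{2n^2}-\Gamma'-\lambda\ge\frac{W^2}{8k}-\Lambda\ge\frac{W^2}{16k}.
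\]
Let $\epsilon$ be the least element of $Q$ that is at least $4\sqrt{k\Lambda}/W$. It exists because this ratio is at most $1/2$. We have $\Delta_A^k(\epsilon)\le\Gamma'+2\lambda$, so the left-hand side of \eqref{eq:admissible} is at most $\Lambda\le\epsilon^2W^2/(16k)$. Hence $(k,\epsilon,\sigma)$ is admissible. As $\epsilon W\le4\sqrt{k\Lambda}+1$, its score is at least
\[
(1-\epsilon)\Bigl(\frac{(1-\epsilon)W}2-\Gamma'-\lambda\Bigr)-2\lambda
\ \ge\ \frac W2-\epsilon W-\Gamma'-3\lambda
\ \ge\ \frac W2-4\sq rt{k\Lambda}-\Lambda.
\]
The expected gain from trade is thus at least $W-8\sqrt{k\Lambda}-2\Lambda-5$. From $8\sqrt{k\Lambda}\le W\le k$ we get $\Lambda\le\sqrt{k\Lambda}/8$. So $2\Lambda+5\le3\Lambda\le\sqrt{k\Lambda}$, which proves \eqref{eq:main1}.

For \eqref{eq:main2}, round $\sigma$ up to $\sigma'\in Q$. The plan $(n,1,\sigma')$ is always admissible. Raising the fee by at most $1/n$ costs at most $1$, and so does deleting $c$. On a good split its score is therefore at least $\E[V_\sigma^n(N(\sigma/2))]-2-3\lambda_n$. Finally, $4+6\lambda_n+5\le100\sqrt{n\ln n}$.
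\qed
\end{proof}

\section{A Trichotomy for Large Markets}
We now show that the loss of $\M$ is large only where a large loss is unavoidable. The following theorem is proved in Appendix~\ref{apx:lower}.

\begin{theorem}\label{thm:lower}
On every instance, with profile $v$, the following hold.
\begin{enumerate}
\item There is a distribution $D$ with $\FB(v,D)-\SB(v,D)\ge\gamma^3n/24$.
\item If $D_\tau$ is uniform on $\{0,\tau\}$ with $\tau>0$, then $\SB(v,D_\tau)\le2\,\FB(v,D_{3\tau/2})$.
\end{enumerate}
\end{theorem}

Together with \eqref{eq:main1} for $R=N$, the first part compares $\M$ directly with the best Bayesian mechanisms.

\begin{corollary}
Let $\ell(v)=\sup_D(\FB(v,D)-\SB(v,D))/n$. On every instance,
\[
\frac{\OPT-\GFT(\M)}{n}\le16\,\ell(v)^{1/6}+100\Bigl(\frac{\ln n}{n}\Bigr)^{1/4}.
\]
\end{corollary}

To state the main theorem we consider a family $\mathcal F$ of closed markets of unbounded size. A \emph{sequence} always means a sequence of instances of $\mathcal F$ with $n\to\infty$.

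\begin{definition}
The family $\mathcal F$ has \emph{constant returns} if $g(1/2)\ge\OPT/2-o(n)$ along every sequence. It has a \emph{critical mass} if $\OPT=\Omega(n)$ and $g(1/2)=o(n)$ along some sequence.
\end{definition}

\begin{theorem}\label{thm:trichotomy}
Exactly one of the following holds.
\begin{enumerate}
\item $\mathcal F$ has constant returns. Then $\GFT(\M)\ge\OPT-o(n)$, uniformly over the instances of $\mathcal F$.
\item $\mathcal F$ has neither constant returns nor a critical mass. Then $\FB-\SB=\Omega(n)$ along some sequence, with suitable cost distributions. On the other hand, for every $w>0$ there is $c>0$ such that $\GFT(\M)\ge c\,\OPT$ on all sufficiently large instances with $\OPT\ge wn$.
\item $\mathcal F$ has a critical mass. Then $\FB=\Omega(n)$ and $\SB=o(n)$ along some sequence, with suitable cost distributions.
\end{enumerate}
\end{theorem}

The proof needs one lemma, which says that halving controls all other sampling rates.

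\begin{lemma}\label{lem:halving}
Suppose that $g(1/2)\ge\OPT/2-\delta n$ for all profiles of a closed market, where $\delta\ge0$. Then $\gamma\le2^{-J}+2J\delta$ for all its profiles and all integers $J\ge1$.
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:trichotomy}]
Constant returns and a critical mass exclude each other, so exactly one of the three hypotheses holds.

In the first case, Lemma~\ref{lem:halving} shows that $\gamma\to0$ uniformly. The claim follows from \eqref{eq:main1} with $R=N$.

In the second case, $\gamma\ge(\OPT/2-g(1/2))/n$ is bounded away from zero along some sequence. The negative claim follows from the first part of Theorem~\ref{thm:lower}.

For the positive claim, note that there is no critical mass. So for each $u>0$ there is $\beta(u)>0$ such that $\OPT\ge un$ implies $g(1/2)\ge\beta(u)n$ on all sufficiently large instances. Suppose that $g(s)\ge un$. Since $\OPT(N(s))\le n$, we have $\OPT(N(s))\ge un/2$ with probability at least $u/2$. Giving cost $1$ to the traders outside $N(s)$ produces another instance of the same market. Hence
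\begin{equation}\label{eq:iterate}
g(s)\ge un\quad\Longrightarrow\quad g(s/2)\ge\frac u2\,\beta\Bigl(\frac u2\Bigr)\,n
\end{equation}
on all sufficiently large instances.

Now let $\OPT\ge wn$, and fix $j\ge1$ with $\sigma=2^{-j}\le w/2$. Give every trader the cost $\sigma$. By \eqref{eq:costs}, the resulting instance has optimum $V_\sigma^n(S)$ on each set $S$, and $V_\sigma^n(N)\ge wn/2$. Applying \eqref{eq:iterate} to it $j+1$ times gives $\E[V_\sigma^n(N(\sigma/2))]\ge cn$, where $c>0$ depends only on $w$ and $\mathcal F$. By \eqref{eq:main2}, $\GFT(\M)\ge cn\ge c\,\OPT$ for large $n$.

In the third case, take a sequence with $\OPT\ge wn$ and $g(1/2)=o(n)$. Let $\tau_j=w(3/2)^j$ for $j=0,\dots,J$, where $\tau_J\ge1$. Then
\[
\FB(v,D_{\tau_0})\ge wn/2\qquad\text{and}\qquad\FB(v,D_{\tau_J})=g(1/2)=o(n).
\]
Pass to a subsequence on which $\FB(v,D_{\tau_j})/n$ converges for each $j$, and let $j<J$ be the last index with a positive limit. Then $\FB(v,D_{\tau_j})=\Omega(n)$. By the second part of Theorem~\ref{thm:lower}, $\SB(v,D_{\tau_j})\le2\,\FB(v,D_{\tau_{j+1}})=o(n)$.
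\qed
\end{proof}

All three cases occur. Examples of the first are given below. For the second, let the traders form $n/2$ fixed buyer--seller pairs, each with gain at most $1$. Then $g(1/2)=\OPT/4$ on every profile. More generally, suppose that every feasible allocation is a disjoint union of feasible trades with at most $m$ traders each. Then $g(1/2)\ge2^{-m}\OPT$, so there is no critical mass.

For the third case, consider an excludable project that costs $\lceil2n/3\rceil$. A trader's outcome records whether she takes part and what integer share of the cost she bears. She values taking part at $a_i\le1$. Then $\OPT(S)=(\sum_{i\in S}(a_i)_+-\lceil2n/3\rceil)_+$, and the profile with all $a_i=1$ shows a critical mass.

We close with three applications. In the first two, $k$ is the number of active traders in an optimal allocation.

\begin{corollary}\label{cor:goods}
Consider buyers and sellers of $d$ kinds of indivisible goods, with free disposal. Each trader buys, or sells, at most $M$ units in total. Buyers have arbitrary values of at most $1$ for bundles, and sellers have arbitrary non-negative costs. Then
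\[
\GFT(\M)\ge\OPT-O\bigl(M\,k^{3/4}(d+\ln n)^{1/4}\bigr).
\]
For fixed $M$ and a given number $d=d(n)$ of goods, a loss of $o(n)$ on all instances is achievable if and only if $d=o(n)$.
\end{corollary}
If the average gain per active trader is bounded below and $M$ is fixed, this is a fraction $1-O(((d+\ln n)/k)^{1/4})$ of the optimum. Both sides may have complementarities, and no individual good needs a large volume.

\begin{corollary}\label{cor:assignment}
Let each seller own one object, with a public location in $[0,1]^m$ for a fixed $m$, and have a non-negative cost. Let each buyer want one object, with a value of at most $1$ that is a $1$-Lipschitz function of the location in the maximum norm. Then
\[
\GFT(\M)\ge\OPT-O\bigl(k^{1-1/(2m+4)}+k^{3/4}(\ln n)^{1/4}\bigr).
\]
\end{corollary}

The last application extends the large market conclusion of \cite{CGKLT17} from double auctions to all markets in our model, and it removes the need to know the distribution.

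\begin{corollary}\label{cor:iid}
Let the characteristics of the traders, that is, their public attributes and valuations, be i.i.d.\ from any fixed distribution. Suppose that $\OPT(S)$ is a measurable symmetric function of the characteristics of the members of $S$, which does not depend on $n$. Then $\E[\OPT-\GFT(\M)]=o(n)$. If some finite group has a positive expected optimum, then $\E[\GFT(\M)]/\E[\OPT]\to1$.
\end{corollary}

\begin{thebibliography}{99}
\bibitem{BLWZ26} X.~Bei, B.~Li, W.~Wu, and S.~Zhou. Second-best gains from trade in matching markets. arXiv:2609.18724, 2026.
\bibitem{BCWWX26} D.~Bergemann, Y.~Cai, K.~Wang, J.~Wu, and R.~Xu. Second-best trade is half efficient in multidimensional markets. arXiv:2611.14489, 2026.
\bibitem{CGKLT17} R.~Colini-Baldeschi, P.~Goldberg, B.~de Keijzer, S.~Leonardi, and S.~Turchetta. Fixed price approximability of the optimal gain from trade. In \emph{WINE}, 2017. arXiv:1710.08394.
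\bibitem{DMSW22} Y.~Deng, J.~Mao, B.~Sivan, and K.~Wang. Approximately efficient bilateral trade. In \emph{STOC}, 2022.
\bibitem{DGHK02} K.~Deshmukh, A.~Goldberg, J.~Hartline, and A.~Karlin. Truthful and competitive double auctions. In \emph{ESA}, 2002.
\bibitem{GHKSW06} A.~Goldberg, J.~Hartline, A.~Karlin, M.~Saks, and A.~Wright. Competitive auctions. \emph{Games and Economic Behavior}, 55, 2006.
\bibitem{GL79} J.~Green and J.-J.~Laffont. \emph{Incentives in Public Decision-Making}. North-Holland, 1979.
\bibitem{GS89} T.~Gresik and M.~Satterthwaite. The rate at which a simple market converges to efficiency as the number of traders increases. \emph{Journal of Economic Theory}, 48, 1989.
\bibitem{HR87} K.~Hagerty and W.~Rogerson. Robust trading mechanisms. \emph{Journal of Economic Theory}, 42, 1987.
\bibitem{LS11} R.~Lavi and C.~Swamy. Truthful and near-optimal mechanism design via linear programming. \emph{Journal of the ACM}, 58, 2011.
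\bibitem{LQRW26} Z.~Liu, Y.~Qin, Z.~Ren, and Z.~Wang. Second-best bilateral trade is $1/2$ efficient. arXiv:2606.03849, 2026.
\bibitem{LM21} S.~Loertscher and C.~Mezzetti. A dominant strategy double clock auction with estimation-based t\^atonnement. \emph{Theoretical Economics}, 16, 2021.
\bibitem{MP90} G.~Mailath and A.~Postlewaite. Asymmetric information bargaining problems with many agents. \emph{Review of Economic Studies}, 57, 1990.
\bibitem{MM94} L.~Makowski and C.~Mezzetti. Bayesian and weakly robust first best mechanisms: Characterizations. \emph{Journal of Economic Theory}, 64, 1994.
\bibitem{MO87} L.~Makowski and J.~Ostroy. Vickrey--Clarke--Groves mechanisms and perfect competition. \emph{Journal of Economic Theory}, 42, 1987.
\bibitem{MO92} L.~Makowski and J.~Ostroy. Vickrey--Clarke--Groves mechanisms in continuum economies: Characterization and existence. \emph{Journal of Mathematical Economics}, 21, 1992.
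\bibitem{McA92} R.~P. McAfee. A dominant strategy double auction. \emph{Journal of Economic Theory}, 56, 1992.
\bibitem{MW25} P.~Milgrom and M.~Watt. A Walrasian mechanism with markups for nonconvex markets. \emph{Review of Economic Studies}, 2025.
\bibitem{Mye81} R.~Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6, 1981.
\bibitem{MS83} R.~Myerson and M.~Satterthwaite. Efficient mechanisms for bilateral trading. \emph{Journal of Economic Theory}, 29, 1983.
\bibitem{Rus81} L.~Russo. On the critical percolation probabilities. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete}, 56, 1981.
\bibitem{MIDA} E.~Segal-Halevi, A.~Hassidim, and Y.~Aumann. Double auctions in markets for multiple kinds of goods. In \emph{IJCAI}, 2018. arXiv:1604.06210.
\bibitem{MUDA} E.~Segal-Halevi, A.~Hassidim, and Y.~Aumann. MUDA: A truthful multi-unit double-auction mechanism. In \emph{AAAI}, 2018. arXiv:1712.06848.
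\bibitem{Tal95} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publications Math\'ematiques de l'IH\'ES}, 81, 1995.
\bibitem{Woo94} M.~Wooders. Equivalence of games and markets. \emph{Econometrica}, 62, 1994.
\bibitem{Yoo01} K.~Yoon. The modified Vickrey double auction. \emph{Journal of Economic Theory}, 101, 2001.
\bibitem{Zha21} W.~Zhang. Random double auction: A robust bilateral trading mechanism. Working paper, 2021.
\end{thebibliography}

\appendix

\section{Lower Bounds on the Loss of Bayesian Mechanisms}\label{apx:lower}
We prove Theorem~\ref{thm:lower}. The first step is the usual bound by virtual costs.

\begin{lemma}\label{lem:virtual}
Let $D$ give probability $p_j>0$ to $c_j$, where $0\le c_0<\dots<c_J$, and let $P_j=p_0+\dots+p_j$. For $\kappa\in(0,1)$ define
\[
\hat c_0=c_0,\qquad\hat c_j=c_j+\kappa\,(c_j-c_{j-1})\frac{P_{j-1}}{p_j}\quad(j\ge1).
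\]
Let $\hat t_i=\hat c_j$ when $t_i=c_j$. Then $(1-\kappa)\,\SB(v,D)\le\E[\OPT_{\hat t}(N)]$.
\end{lemma}
\begin{proof}
Fix a mechanism. Given $t_i=c_j$, let $y_{ij}$ be the probability that $i$ is active and $u_{ij}$ her expected utility. A trader with cost $c_{j-1}$ can report $c_j$, so
\[
u_{i,j-1}\ge u_{ij}+(c_j-c_{j-1})y_{ij}.
\]
Since $u_{iJ}\ge0$, the total expected utility $U$ satisfies
\[
U=\sum_i\sum_jp_ju_{ij}\ge\sum_i\sum_{j\ge1}P_{j-1}(c_j-c_{j-1})y_{ij}.
\]
Let $G$ be the expected gain from trade. The expected revenue $G-U$ is non-negative, so
\[
(1-\kappa)G\le G-\kappa U\le\E\Bigl[\sum_{i\in\act(x)}\bigl(v_i(x_i)-\hat t_i\bigr)\Bigr]\le\E[\OPT_{\hat t}(N)].
\]
\qed
\end{proof}

The second part of Theorem~\ref{thm:lower} is the case $D=D_\tau$ and $\kappa=1/2$, in which the virtual costs are $0$ and $3\tau/2$.

For the first part we use distributions for which passing to virtual costs is almost the same as thinning the market. Assume $\gamma>0$, and set
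\[
J=\lceil2/\gamma\rceil,\qquad\delta=1/J,\qquad\kappa=\gamma^2/12,\qquad q=1-\kappa.
\]
For $a\in(0,1]$, let $H_a$ be the distribution on $\{0,\delta,\dots,1\}$ with
\[
\Prob[t_i\le j\delta]=a\,q^{J-j}\qquad(0\le j<J),
\]
and with the remaining mass at $1$. Write $\Phi(a)=\FB(v,H_a)$.

\begin{lemma}\label{lem:step}
For all $a\in(0,1]$, we have $\SB(v,H_a)\le\Phi(aq)/q+na\kappa\delta$.
\end{lemma}
\begin{proof}
For $1\le j<J$ we have $P_{j-1}/p_j=q/\kappa$, so $\hat c_j=(j+1)\delta-\kappa\delta$. Also $\hat c_0=0$ and $\hat c_J\ge1$.

Define costs $t'_i$ independently across traders. If $t_i=0$, let $t_i'=\delta$ with probability $\kappa$ and $t'_i=0$ otherwise. If $t_i>0$, let $t_i'=\min\{t_i+\delta,1\}$. Then $\Prob[t'_i\le j\delta]=aq^{J-j+1}$ for $0\le j<J$, so $t'_i$ has distribution $H_{aq}$. Moreover,
\[
\E[(t_i'-\hat t_i)_+]=\kappa\delta\,\Prob[t_i<1]=\kappa\delta\,aq.
\]
Therefore $\E[\OPT_{\hat t}(N)]\le\Phi(aq)+n\kappa\delta aq$. Now apply Lemma~\ref{lem:virtual}.
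\qed
\end{proof}

\begin{proof}[of the first part of Theorem~\ref{thm:lower}]
Let $s\in(0,1]$ satisfy $s\,\OPT-g(s)=\gamma n$, and choose $m\ge0$ with $q^{m+1}\le s\le q^m$. Let $L\ge0$ be the largest value of $\FB(v,H_a)-\SB(v,H_a)$ over $a\in\{1,q,\dots,q^m\}$. For each such $a$, Lemma~\ref{lem:step} gives
\[
\frac{\Phi(a)}a-\frac{\Phi(aq)}{aq}\le\frac La+n\kappa\delta.
\]
Sum this over $a=1,q,\dots,q^{m-1}$ and multiply by $q^m$. Since $m\kappa q^m\le m\kappa e^{-m\kappa}\le1/e$, we obtain
\[
q^m\Phi(1)-\Phi(q^m)\le\frac L\kappa+\frac{n\delta}e.
\]

Under $H_1$, a trader has a positive cost with probability $1-q^J\le J\kappa$. So $\Phi(1)\ge\OPT-nJ\kappa$. Under $H_{q^m}$, a trader has a cost below $1$ with probability $q^{m+1}\le s$. So $\Phi(q^m)\le g(s)$. Combining the three inequalities gives
\[
\gamma\le J\kappa+\frac\delta e+\frac L{n\kappa}.
\]
As $2/\gamma\le J\le3/\gamma$, each of the first two terms is at most $\gamma/4$. Hence $L\ge n\kappa\gamma/2=\gamma^3n/24$.
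\qed
\end{proof}

\section{Proofs}\label{apx:proofs}

\subsection{Proof of Lemma~\ref{lem:vcg}}
Monotonicity is immediate. If $T$ attains $V_\tau^K(S)$, then by (A2) the set $T\setminus\{i\}$ shows that $V_\tau^K(S\setminus\{i\})\ge V_\tau^K(S)-1$.

When $x$ is selected, the utility of $i\in S$ is
\[
v_i(x_i)+\sum_{j\ne i}v_j(x_j)-\tau|\act(x)|-V_\tau^K(S\setminus\{i\}),
\]
with her true valuation and the reports of the others. The last term does not depend on her report, and a truthful report maximises the rest. Her truthful utility is $V_\tau^K(S)-V_\tau^K(S\setminus\{i\})\in[0,1]$. The gain from trade is at least $V_\tau^K(S)\ge0$, so the revenue is at least $-|S|$.

\subsection{Proof of Lemma~\ref{lem:good}}
We use Talagrand's convex distance inequality \cite{Tal95}. For $\mathcal E\subseteq\{0,1\}^n$ and $a\in\{0,1\}^n$, let
\[
\mathrm{dist}(a,\mathcal E)=\sup_{\alpha\ge0,\ \|\alpha\|_2\le1}\ \min_{b\in\mathcal E}\sum_{i:a_i\ne b_i}\alpha_i.
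\]
The inequality states that $\Prob[\mathcal E]\cdot\Prob[\mathrm{dist}(a,\mathcal E)\ge u]\le e^{-u^2/4}$ for every product measure and every $u\ge0$.

Each quantity in question has the form $Y(A)=\E_Z[V_\tau^K(A\cap Z)]$, where $Z=N(s)$ is independent of the split. Let $T(A,Z)$ be a set attaining $V_\tau^K(A\cap Z)$, and let $\alpha_i(A)=\Prob_Z[i\in T(A,Z)]$. Then $\sum_i\alpha_i(A)^2\le\sum_i\alpha_i(A)\le K$. For any $A'$, Lemma~\ref{lem:vcg} gives
\[
V_\tau^K(A'\cap Z)\ge V_\tau^K(A\cap Z)-|T(A,Z)\setminus A'|.
\]
Taking expectations over $Z$,
\[
Y(A')\ge Y(A)-\sum_{i\in A\setminus A'}\alpha_i(A).
\]
So a set with $Y\ge y+u$ is at distance at least $u/\sqrt K$ from $\{Y\le y\}$. It follows that
\[
\Prob[Y\le y]\cdot\Prob[Y\ge y+u]\le e^{-u^2/(4K)}.
\]
For a median $\mu$ of $Y$ this gives $\Prob[|Y-\mu|\ge u]\le4e^{-u^2/(4K)}$. Integrating over $u$ gives $|\E[Y]-\mu|\le4\sqrt{\pi K}$.

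For $n\ge2$ we have $\lambda_K\ge4\sqrt{\pi K}+\sqrt{20K\ln n}$. Hence $\Prob[|Y-\E[Y]|>\lambda_K]\le4/n^5$. A union bound over the $4n^2$ quantities completes the proof.

\subsection{Proof of Lemma~\ref{lem:halving}}
Apply the hypothesis to the profile in which the traders outside $N(s)$ have cost $1$, and take expectations. This gives $g(s/2)\ge g(s)/2-\delta n$. By induction, $g(2^{-j})\ge2^{-j}\OPT-2\delta n$ for all $j$.

If $s+s'\le1$, then $N(s+s')$ can be split into two disjoint sets distributed as $N(s)$ and $N(s')$. So $g(s+s')\ge g(s)+g(s')$ by (A1). Every $s\in[0,1]$ exceeds a sum of distinct numbers from $\{2^{-1},\dots,2^{-J}\}$ by an amount in $[0,2^{-J}]$. Therefore
\[
g(s)\ge(s-2^{-J})\OPT-2J\delta n,
\]
and the claim follows from $\OPT\le n$.

\subsection{Proof of Corollary~\ref{cor:goods}}
Write an outcome as a net demand vector $x_i\in\mathbb Z^d$ with $\|x_i\|_1\le M$. An allocation is feasible if $\sum_ix_i\le0$, so (A1) holds. A shortage of $z$ units in total can be repaired by removing at most $z$ buyers, which loses at most $z$. Hence (A2) holds with the bound $M$. We run $\M$ on the valuations divided by $M$. In the original units, \eqref{eq:main1} then bounds the loss by
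\[
9\sqrt{Mk\,\Gamma(R)}+100Mk^{3/4}(\ln n)^{1/4}.
\]

Let $x$ be optimal and $R=\act(x)$. The restriction of $x$ to $R(s)$ has expected value $s\,\OPT$. Its net demand $Z_j$ for good $j$ has non-positive mean and variance at most $\frac14\sum_ix_{ij}^2$. By the Cauchy--Schwarz inequality, the expected total shortage is
\[
\sum_j\E[(Z_j)_+]\le\frac12\sum_j\Bigl(\sum_ix_{ij}^2\Bigr)^{1/2}\le\frac M2\sqrt{dk}.
\]
So $\Gamma(R)\le\frac M2\sqrt{dk}$. This proves the bound, which is $o(n)$ when $d=o(n)$.

Conversely, suppose that $d\ge\eta n$ for infinitely many $n$, with $0<\eta\le1/2$. Take $\lfloor\eta n\rfloor$ goods, each with one buyer of value $1$ and one seller of cost $0$. Let no other outcome be acceptable to anyone. Then $g(1/2)=\OPT/4$, so $\gamma=\Omega(1)$. The market is closed, and by Theorem~\ref{thm:lower} every mechanism loses $\Omega(n)$ on some instance.

\subsection{Proof of Corollary~\ref{cor:assignment}}
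Feasible allocations are matchings. Removing a trader destroys one trade, of gain at most $1$, so (A1) and (A2) hold. Let $R$ be the active set of an optimal matching. Divide $[0,1]^m$ into $b^m$ cells of side $1/b$, and assign both traders of each matched pair to the cell of the traded object.

The members of $R(s)$ have expected total value $s\,\OPT$ for their original outcomes. Rematch them within each cell. A rematched buyer loses at most $1/b$, an unmatched buyer loses at most $1$, and an unmatched seller saves her cost. As in the previous proof, the expected number of unmatched buyers is at most $\frac12\sqrt{b^mk}$. So
\[
\Gamma(R)\le k/b+\tfrac12\sqrt{b^mk}.
\]
Taking $b=\lceil k^{1/(m+2)}\rceil$ gives $\Gamma(R)=O(k^{1-1/(m+2)})$, and \eqref{eq:main1} gives the claim.

\subsection{Proof of Corollary~\ref{cor:iid}}
Let $a_m$ be the expected optimum of $m$ traders. This sequence is superadditive by (A1), and $a_m\le m$ by (A2). By Fekete's lemma, $a_m/m$ converges to $w=\sup_ma_m/m$.

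Fix $s$. The expectation of $g(s)$ over the characteristics is $\E[a_{\mathrm{Bin}(n,s)}]=swn+o(n)$. Changing one characteristic changes $g(s)$ by at most $1$, so its variance is at most $n$ by the Efron--Stein inequality. Hence $g(s)/n\to sw$ in $L^1$. This includes $s=1$, where $g(1)=\OPT$.

Since $g$ is non-decreasing, for every integer $J\ge1$ we have
\[
\gamma\le\frac1J+\frac1n\max_{0\le j\le J}\Bigl|\frac jJ\,\OPT-g\Bigl(\frac jJ\Bigr)\Bigr|.
\]
Thus $\E[\gamma]\to0$. The first claim follows from \eqref{eq:main1} with $R=N$ and Jensen's inequality. If some $a_m$ is positive, then $w>0$ and $\E[\OPT]=wn+o(n)$, which gives the second claim.

\end{document}
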